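\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mdim}{{\rm mdim}}
\newcommand{\Widim}{{\rm Widim}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\cub}{{\rm cub}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\allowdisplaybreaks

\begin{document}

\title[A variational principle for affine actions]{A variational principle for the mean dimension of affine actions and induced factors}
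\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mean dimension of every affine action of a sofic group on a compact convex metrizable set with a fixed point. It is the largest von Neumann dimension of the space of affine functions with respect to a factor of a Bernoulli shift. In particular, it does not depend on the sofic approximation. For amenable groups we deduce an addition formula along affine factor maps, and an exact formula for the relative mean dimension of induced factor maps and their affine quotients in terms of relative Pinsker algebras. We also show that the mean dimension of an affine action is realized as a metric mean dimension.
\end{abstract}

\maketitle

\section{Introduction}
Topological entropy is tied to ergodic theory by the variational principle. No equally direct link is available for mean dimension \cite{Gro99,LW00}. The double variational principle of Lindenstrauss and Tsukamoto \cite{LT19} involves an additional minimization over metrics, and it is proved under the marker property, which excludes fixed points. On the other hand, Gromov \cite{Gro99} introduced mean dimension as a nonlinear counterpart of von Neumann dimension. This analogy became a theorem for algebraic actions in the work of Li and Liang \cite{LL18} and Hayes \cite{Hay17}.

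Induced systems are a place where entropy turns into mean dimension. Let $\cM(X)$ be the space of Borel probability measures on a dynamical system $X$. Bauer and Sigmund \cite{BS75} observed that $\cM(X)$ has infinite entropy if $X$ has positive entropy, and Glasner and Weiss \cite{GW95} proved that $\cM(X)$ has zero entropy if $X$ has. Kerr and Li \cite{KL05} placed the latter theorem in the local theory of Banach spaces, and Li and Liu \cite{LL25} described the IE-tuples of $\cM(X)$. Burguet and Shi \cite{BS25} showed that the mean dimension of $\cM(X)$ is infinite in the positive entropy case, and Shi and Zhang \cite{SZ25} extended this to amenable groups. Liu and Qiao \cite{LQ25} then obtained the relative statement: the induced map $\widetilde\pi:\cM(X)\to\cM(Y)$ of a factor map $\pi:X\to Y$ has relative mean dimension $0$ or $\infty$, according as the relative entropy of $\pi$ is zero or positive.

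For general systems, mean dimension lacks several expected properties. Tsukamoto \cite{Tsu25} showed that the Hurewicz inequality fails. Huo, Ouyang, Shi and Tsukamoto \cite{HOST26} recovered an inequality for $\Zb$-actions by measuring the fibers with metric mean dimension. Sofic mean dimension \cite{Li13} can depend on the sofic approximation, as X.~Li and Z.~Liu \cite{LL26} have recently shown.

The results on induced systems quoted above only distinguish $0$ from $\infty$. Through the barycenter map, however, every affine action on a compact convex set is an affine factor of an induced system, and these factors can have finite positive mean dimension. It is natural to ask what this number measures. We answer this question in full.

Throughout, $G$ is a countably infinite sofic group and $\Sigma$ is a sofic approximation of $G$. An \textbf{affine $G$-system} is a nonempty compact convex metrizable set $K$ on which $G$ acts by affine homeomorphisms, and $A(K)$ is the space of continuous affine functions on $K$. A \textbf{Bernoulli map} into $K$ is a measurable equivariant map $\varphi$ from the Bernoulli shift $\Omega=([0,1],{\rm Leb})^G$ to $K$. It determines the representation
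$$\cH(\varphi)=\overline{\{f\circ\varphi-\Eb(f\circ\varphi):f\in A(K)\}}\subset L^2(\Omega).$$
We write $\dim_G$ for von Neumann dimension (see Section \ref{ss:vn}).

\begin{theorem}\label{thm:main}
Let $K$ be an affine $G$-system with a fixed point. Then
$$\mdim_\Sigma(K)=\max_\varphi\,\dim_G\cH(\varphi),$$
where $\varphi$ runs over the Bernoulli maps into $K$. In particular, $\mdim_\Sigma(K)$ does not depend on $\Sigma$.
\end{theorem}

A fixed point always exists if $G$ is amenable. Without a fixed point there is no invariant measure, and $\mdim_\Sigma(K)=-\infty$ \cite[Section 2]{Li13}. Along affine factor maps the Hurewicz inequality holds, and for amenable groups it is an equality.

\begin{theorem}\label{thm:add}
Let $\pi:K\to L$ be an affine factor map between affine $G$-systems, where $K$ has a fixed point. Let $y$ run over the images of the fixed points of $K$. Then we have:
\begin{itemize}
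\item[(i)] $\mdim_\Sigma(K)\le\mdim_\Sigma(L)+\max_y\mdim_\Sigma(\pi^{-1}(y))$.
\item[(ii)] If $G$ is amenable, then the relative mean dimension $\mdim(\pi)$ equals $\max_y\mdim(\pi^{-1}(y))$, and
$$\mdim(K)=\mdim(L)+\mdim(\pi).$$
\end{itemize}
\end{theorem}

We return to induced factors. Let $\pi:X\to Y$ be a factor map between arbitrary $G$-systems, and let $V\subset C(X)$ be an invariant linear subspace. Observing measures only through $V$ and $Y$, we obtain an affine factor map
$$\pi_V:\cM_V(X)=\{(m|_V,\widetilde\pi m):m\in\cM(X)\}\to\cM(Y).$$
For $V=C(X)$ this is $\widetilde\pi$. For an invariant probability measure $\mu$ on $X$, let $\Pi_\mu$ be the Pinsker algebra of $(X,\mu)$ relative to $Y$.

\begin{theorem}\label{thm:pinsker}
If $G$ is amenable, then
$$\mdim(\pi_V)=\max_\mu\,\dim_G\overline{\{f-\Eb_\mu(f\,|\,\Pi_\mu):f\in V\}},$$
where $\mu$ runs over the invariant Borel probability measures on $X$ and the closure is taken in $L^2(\mu)$.
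\end{theorem}

Thus $\mdim(\widetilde\pi)=\max_\mu\dim_G(L^2(\mu)\ominus L^2(\Pi_\mu))$. This identifies the dichotomy of \cite{BS25,SZ25,LQ25} as the topological form of the theorem on countable Lebesgue spectrum \cite{RS61,DG02}. For smaller $V$ the formula gives finite values. For instance, the closed convex hull of a subshift of $\{0,1\}^\Zb$ has mean dimension exactly $1$ as soon as the subshift has positive entropy, however small (Corollary \ref{cor:hull}).

Our last theorem has two parts. The first solves, for affine systems, the problem of realizing mean dimension by a metric \cite{LW00,LT19}. The second computes the mean dimension of Gromov's linear subshifts, with no assumption of finite type. For related notions of dimension see \cite{Gou10,Hay14}.

\begin{theorem}\label{thm:appl}
\begin{itemize}
\item[(i)] Every affine $G$-system $K$ with a fixed point has a compatible metric whose upper and lower sofic metric mean dimensions equal $\mdim_\Sigma(K)$. For amenable $G$ the same holds for the classical metric mean dimensions.
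\item[(ii)] Let $S\subset\ell^\infty(G\times\{1,\dots,k\})$ be a weak$^\ast$-closed shift-invariant subspace, and let $K$ be its unit ball. Then $\mdim_\Sigma(K)=\dim_G(S\cap\ell^2)$.
\end{itemize}
\end{theorem}

The main new tool is a way of converting a large cube into a Bernoulli map of equally large dimension. We tilt a measure on the cube by a Gaussian vector. The resulting correlation matrices are positive semidefinite, so their rank cannot drop in a local limit. The tilt can also be performed under linear constraints, and this gives the addition formula.

Several ingredients come from elsewhere. The count of lattice cubes is due to Rudelson and Vershynin \cite{RV06}. The passage from volumes to width follows \cite{LW00}; see also Barak \cite{Bar26}. Multi-affine sections were used in \cite{BS25,LQ25}, and exponential tilting of convex bodies in Klartag's work \cite{Kla06}. In Section 6 we use the innovation process of filtering theory \cite{FKK72}. It underlies Eldan's stochastic localization \cite{Eld13} and was used to construct factors of Bernoulli shifts in \cite{NSZ22}. A relation between information dimension and spectral support was found by Geiger and Koch \cite{GK19}.

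Section 2 contains definitions and estimates for convex sets. Theorem \ref{thm:main} is proved in Sections 3 and 4. Theorems \ref{thm:add}, \ref{thm:pinsker} and \ref{thm:appl} are proved in Sections 5, 6 and 7.

\section{Preliminaries}
We write $[k]=\{1,\dots,k\}$, and $|\xi|$ for the Euclidean norm of a vector. All vector spaces are real, and projections of Hilbert spaces are orthogonal. We often use that $\tr(PQ)\ge\rank P+\rank Q-N$ for projections $P,Q$ of $\Rb^N$.

\subsection{Affine systems and Bernoulli maps}
A \textbf{$G$-system} is a compact metrizable space with an action of $G$ by homeomorphisms, and a \textbf{factor map} is a continuous equivariant surjection. Affine systems lie in Hausdorff locally convex spaces. Shifts are given by $(h\omega)_g=\omega_{gh}$.

Let $K$ be an affine system. A subspace of $A(K)$ which contains the constants and separates points is dense. Fix $f_1^K,f_2^K,\ldots$ in the unit ball of $A(K)$ which separate points, and put
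\begin{equation}\label{eq:metric}
\rho(x,x')=\sup_i e^{-i^2}|f_i^K(x)-f_i^K(x')|.
\end{equation}
This is a compatible metric, and it is a convex function on $K\times K$. A \textbf{tuple} means a finite sequence $f=(f_1,\dots,f_k)$ in the unit ball of $A(K)$.

The base $[0,1]$ of $\Omega$ may be replaced by any atomless standard probability space. Let $\lambda$ be an invariant probability measure on $K\times\Omega$ whose second marginal is the Bernoulli measure. The barycenter $\varphi(\omega)$ of the conditional law of $x$ given $\omega$ is then a Bernoulli map, and $f\circ\varphi=\Eb_\lambda(f\,|\,\omega)$ for $f\in A(K)$. We call $\varphi$ the \textbf{conditional barycenter} of $\lambda$.

If $G$ is amenable, then \emph{Bernoulli maps lift along affine factor maps} $K\to L$. Indeed, for a Bernoulli map $\varphi$ into $L$, the law of $(\varphi(\omega),\omega)$ lifts to an invariant measure on $K\times\Omega$, and we take its conditional barycenter.

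\subsection{Mean dimension}
For a compact metric space $(Z,\rho)$, let $\Widim_\varepsilon(Z,\rho)$ be the least dimension of a polyhedron which receives a continuous map from $Z$ with all fibers of diameter less than $\varepsilon$.

The sofic approximation $\Sigma$ consists of maps $\sigma_n:G\to{\rm Sym}(D_n)$, where $d_n=|D_n|\to\infty$. We write $gv=\sigma_n(g)v$ and assume $ev=v$. For $g,h\in G$ we have $g(hv)=(gh)v$, and $gv\ne hv$ if $g\ne h$, for all but $o(d_n)$ points $v$. For a finite set $F\subset G$ and $\delta>0$ put
$$\Map(F,\delta,n)=\Big\{x\in K^{D_n}:\frac1{d_n}\sum_v\rho(x_{gv},gx_v)\le\delta\text{ for all }g\in F\Big\}.$$
This set is compact and \emph{convex}, and it is nonempty if $K$ has a fixed point. With $\rho_\infty(x,x')=\max_v\rho(x_v,x'_v)$, the \textbf{sofic mean dimension} is
$$\mdim_\Sigma(K)=\sup_{\varepsilon>0}\inf_{F,\delta}\limsup_{n\to\infty}\frac{\Widim_\varepsilon(\Map(F,\delta,n),\rho_\infty)}{d_n}.$$
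By \cite[Proposition 2.4]{LW00} this agrees with the definition by open covers in \cite{Li13}.

Suppose $G$ is amenable, with a left F{\o}lner sequence $(F_n)$, and put $\rho_F(x,x')=\max_{g\in F}\rho(gx,gx')$. The \textbf{relative mean dimension} of a factor map $\pi$ is
$$\mdim(\pi)=\sup_{\varepsilon>0}\lim_{n\to\infty}\sup_y\frac{\Widim_\varepsilon(\pi^{-1}(y),\rho_{F_n})}{|F_n|};$$
see \cite{LQ25}. For the map to a point it is the mean dimension $\mdim(K)$, and $\mdim(K)=\mdim_\Sigma(K)$ for every $\Sigma$ \cite[Theorem 3.1]{Li13}.

\subsection{Von Neumann dimension}\label{ss:vn}
Put $\ell^2_k=\ell^2(G\times[k])$, with the shift action, and let $e_j$ be the unit vector at $(e,j)$. A closed invariant subspace $E\subset\ell^2_k$ with projection $p$ has dimension $\dim_GE=\sum_j\langle pe_j,e_j\rangle$. For an arbitrary orthogonal representation $\cH$, we define $\dim_G\cH$ as the supremum of $\dim_GE$ over all such $E$, for all $k$, which are isomorphic to subrepresentations of $\cH$. Polar decomposition and the additivity and continuity of von Neumann dimension \cite[Chapter 1]{Luc02} give the following.
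\begin{itemize}
\item[(D1)] If there is a bounded equivariant map $\cH\to\cH'$ with dense range, then $\dim_G\cH'\le\dim_G\cH$.
\item[(D2)] $\dim_G(\cH\oplus\cH')\ge\dim_G\cH+\dim_G\cH'$.
\item[(D3)] Let $R_l$ be increasing equivariant projections of a representation containing $\cH$, with $R_l\xi\to\xi$ for all $\xi\in\cH$. Then $\dim_G\cH\le\sup_l\dim_G\overline{R_l\cH}$.
\end{itemize}
For (D3), note that the kernels of the $R_l$ on any $E\subset\cH$ decrease to $0$.

A matrix $A$ indexed by $G\times[k]$ is \textbf{invariant} if it is unchanged by simultaneous right translation of both indices. It is determined by its columns $Ae_j$, and we call it \textbf{finite} if these are finitely supported. When the columns are square-summable we put $\langle A,B\rangle_2=\sum_j\langle Ae_j,Be_j\rangle$.

Let $u=(u_1,\dots,u_k)$ be functions in the $L^2$-space of a probability-preserving action. Put $u_{g,i}=u_i\circ g$, let $\cH[u]$ be the closed span of these functions, and define the equivariant map
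$$T_uw=(\langle u_{g,i},w\rangle)_{g,i}\qquad(w\in L^2).$$

\begin{lemma}\label{lem:coef}
\begin{itemize}
\item[(a)] Let $\cW\subset L^2$ be an invariant linear subspace with $T_u\cW\subset\ell^2_k$, and let $P$ be the projection onto $\cH[u]$. Then $\overline{T_u\cW}$ is isomorphic to $\overline{P\cW}\subset\cH[u]$.
\item[(b)] Let $A$ be a symmetric invariant matrix whose columns are square-summable and have closed span $E$. Suppose that there is $c>0$ with $\langle Ab,b\rangle\ge c\|\sum b_{g,i}u_{g,i}\|^2$ for all finitely supported $b$. Then $\dim_G\cH[u]\le\dim_GE$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $T_u=T_uP$. On its natural domain in $\cH[u]$, the operator $T_u$ into $\ell^2_k$ is closed and injective. Apply polar decomposition to the closure of its restriction to $P\cW$.

(b) The closure of $A$ is symmetric and affiliated with a finite von Neumann algebra, hence self-adjoint \cite{MvN36}. So each $b\in E^\perp$ is a limit of finitely supported vectors $b^l$ with $Ab^l\to0$. Then $\sum b^l_{g,i}u_{g,i}\to0$, and hence $\langle b,T_uw\rangle=0$ whenever $T_uw\in\ell^2_k$. Thus all square-summable vectors $T_uw$ lie in $E$.

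Let $E'\subset\cH[u]$ be isomorphic to an invariant subspace of some $\ell^2_m$. The projections to $E'$ of the finitely supported vectors of $\ell^2_m$ form a dense invariant subspace $\cW\subset E'$ with $T_u\cW\subset\ell^2_k$. By (a), $E'$ embeds in $E$.
\end{proof}

For a finite invariant matrix $B$, let $B^{(n)}$ be the matrix indexed by $D_n\times[k]$ whose column $(v,j)$ is $\sum_{g,i}B_{(g,i),(e,j)}\delta_{(gv,i)}$. For matrices indexed by $D_n\times[k]$ put $\langle M,M'\rangle_2=\tr(M^TM')/d_n$. The maps $B\mapsto B^{(n)}$ asymptotically preserve inner products, and asymptotically preserve products and transposes in the norm $\|\cdot\|_2$. We say that $M_n$ \textbf{converges locally} to an invariant matrix $A$ if $\|M_n\|_2$ is bounded and
$$\frac1{d_n}\sum_v(M_n)_{(gv,i),(v,j)}\to A_{(g,i),(e,j)}\qquad\text{for all }g,i,j.$$
The next lemma is a standard form of the approximation in \cite{ES05}.

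\begin{lemma}\label{lem:proj}
Let $p$ be the projection onto a closed invariant subspace $E\subset\ell^2_k$. There are projections $p_n$ of $\Rb^{D_n\times[k]}$ such that
$$\limsup_n\|p_n-B^{(n)}\|_2\le\|p-B\|_2$$
for every finite invariant $B$. Consequently $\langle M_n,p_n\rangle_2\to\langle A,p\rangle_2$ whenever $M_n$ converges locally to $A$, and $\rank p_n/d_n\to\dim_GE$.
\end{lemma}
\begin{proof}
By the Kaplansky density theorem there are finite symmetric invariant contractions $B_l$ with $\|B_l-p\|_2\to0$. Then $\|B_l^2-B_l\|_2\to0$. Symmetrize $B_l^{(n)}$ and round each eigenvalue to the nearer of $0$ and $1$. This gives a projection within $2\|B_l^2-B_l\|_2+o(1)$ of $B_l^{(n)}$. Now let $l$ grow slowly with $n$. The consequences follow by replacing $p_n$ with $B_l^{(n)}$; for the last one take $M_n$ to be the identity.
\end{proof}

\subsection{Convex sets and cubes}
Let $C\subset[-1,1]^N$ be nonempty, compact and convex, and let $0<t\le1$. For $I\subset[N]$ let $P_I$ be the coordinate projection. Denote by $\cub(C,t)$ the largest $|I|$ such that $P_IC$ contains a translate of $[0,t]^I$. The volume of a point in $\Rb^\emptyset$ is $1$.

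\begin{lemma}\label{lem:vol}
For every $I\subset[N]$,
$$\vol(P_IC)\le t^{|I|}2^N(2/t)^{\cub(C,t)},\qquad\vol(C+[0,t]^N)\le t^N4^N(2/t)^{\cub(C,t)}.$$
\end{lemma}
\begin{proof}
Following \cite{RV06}, we first show that a compact convex set $C'\subset\Rb^I$ has at most as many integer points as there are pairs $(J,R)$ with $J\subset I$ and $R$ a unit lattice cube in $P_JC'$. We use induction on $|I|$, the case $I=\emptyset$ being clear. Slice $C'$ at the integer values of a coordinate $i$. Suppose that a pair $(J,R)$ occurs for $r$ slices, of heights $a_1<\dots<a_r$. Then it occurs for $C'$, and by convexity so do the pairs $(J\cup\{i\},R\times[a,a+1])$ for $a_1\le a<a_r$. These are at least $r$ pairs, and each of them determines $(J,R)$. This completes the induction.

Some translate of $t^{-1}P_IC$ has at least $t^{-|I|}\vol(P_IC)$ integer points. Every pair for this set has $|J|\le\cub(C,t)$, and there are at most $(2/t)^{|J|}$ cubes for each $J$. This gives the first estimate. The second follows from the identity
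$$\vol(C+[0,t]^N)=\sum_It^{N-|I|}\vol(P_IC),$$
which is obtained by adding the $N$ coordinate segments one at a time.
\end{proof}

\begin{lemma}\label{lem:width}
For $\varepsilon,\eta\in(0,1)$ there is $t>0$, independent of $N$ and $C$, such that $\Widim_\varepsilon(C,\|\cdot\|_\infty)\le\cub(C,t)+\eta N$.
\end{lemma}
\begin{proof}
Take $t$ with $t^\eta<\varepsilon/8$, and put $r=\cub(C,t)+\eta N$. Choose $a\in[0,\varepsilon)^N$ uniformly at random. For $|I|>r$, the set $P_IC$ meets $P_Ia+\varepsilon\Zb^I$ with probability at most
$$\varepsilon^{-|I|}\vol(P_IC)\le(4t^\eta/\varepsilon)^N<2^{-N}.$$
Hence there is $a$ such that every $x\in C$ has $x_i\in a_i+\varepsilon\Zb$ for at most $r$ indices $i$. By compactness this remains true when each $a_i+\varepsilon\Zb$ is replaced by a small closed neighbourhood $O_i$. The map $x\mapsto(\int_0^{x_i}1_{O_i})_i$ has fibers of diameter less than $\varepsilon$. It sends $C$ into the $\lfloor r\rfloor$-skeleton of a rectangular grid.
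\end{proof}

\begin{lemma}\label{lem:thin}
For $\eta\in(0,1)$ there is $t>0$, independent of $N$ and $C$, with the following property. There is a projection $Q$ of $\Rb^N$ such that $N-\rank Q\le\cub(C,t)+\eta N$ and $QC$ is covered by at most $e^{\eta N}$ Euclidean balls of radius $\eta\sqrt N$.
\end{lemma}
\begin{proof}
We use Pisier's theorem \cite[Chapter 7]{Pis89}. There is an absolute constant $c\ge1$ such that every symmetric convex body $B\subset\Rb^N$ has a centered ellipsoid $\cE$ with two properties: $\cE$ is covered by at most $e^{cN}$ translates of $B$, and $B$ is covered by at most $e^{cN/s}$ translates of $s\cE$ for every $s\ge1$.

Put $r=\eta^2/c$, and take $t\in(0,1)$ with $t^{-\eta}>64e^c/r$. Apply the theorem to $B=C_t-C_t$, where $C_t=C+[0,t]^N$. This body contains $[-t,t]^N$ and a translate of $C$. Let $Q$ be the projection onto the span of the semi-axes of $\cE$ of length at most $r\sqrt N$. Taking $s=c/\eta$ gives the required covering of $QC$.

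Put $l=N-\rank Q$. Then $\cE$ contains an $l$-dimensional ball of radius $r\sqrt N$. So it contains at least $(r/2t)^l$ points at mutual distances greater than $2t\sqrt N$, and the cubes of side $2t$ centered at these points are disjoint. The Rogers--Shephard inequality \cite{RS57} gives $\vol(B)\le4^N\vol(C_t)$. Together with Lemma \ref{lem:vol}, this yields
$$(r/2t)^l(2t)^N\le\vol(\cE+[-t,t]^N)\le e^{cN}\vol(2B)\le(32e^ct)^N(2/t)^{\cub(C,t)}.$$
Thus $t^{-(l-\cub(C,t))}\le(64e^c/r)^N<t^{-\eta N}$.
\end{proof}

Let $Z$ be compact and convex, let $U:Z\to\Rb^N$ be continuous and affine, and let $R\subset P_IU(Z)$ be a translate of $[0,t]^I$. Choose preimages of the vertices of $R$ and interpolate multi-affinely. This gives a continuous map $R\to Z$ which is a right inverse of $P_IU$. We call it a \textbf{section over $R$}.

For a tuple $f=(f_1,\dots,f_k)$ and $x\in K^{D_n}$, write $f(x)=(f_i(x_v))_{v,i}\in[-1,1]^{D_n\times[k]}$. If $K$ has a fixed point, put
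$$c_K(f,t)=\inf_{F,\delta}\limsup_{n\to\infty}\frac{\cub(f(\Map(F,\delta,n)),t)}{d_n}.$$

\begin{proposition}\label{prop:cube}
We have $\mdim_\Sigma(K)=\sup_{f,t}c_K(f,t)$, and it suffices to use the tuples $(f_1^K,\dots,f_k^K)$. If $G$ is amenable and $\pi:K\to L$ is an affine factor map, then
$$\mdim(\pi)=\sup_{f,t}\limsup_{n\to\infty}\sup_y\frac{\cub(\{(f_i(gx))_{g\in F_n,\,i\in[k]}:x\in\pi^{-1}(y)\},t)}{|F_n|}.$$
\end{proposition}
\begin{proof}
Given $f$ and $t$, choose $\varepsilon$ such that $\rho(x,x')<\varepsilon$ implies $|f_i(x)-f_i(x')|<t$ for all $i$. Compose a map with fibers of diameter less than $\varepsilon$ with a section over a cube. No fiber of the composition meets two opposite faces. By the Lebesgue covering lemma,
$$\Widim_\varepsilon(\Map(F,\delta,n),\rho_\infty)\ge\cub(f(\Map(F,\delta,n)),t).$$
Conversely, given $\varepsilon\in(0,1)$, take $f=(f_1^K,\dots,f_k^K)$ with $2e^{-k^2}<\varepsilon$. Then $\|f(x)-f(x')\|_\infty<\varepsilon$ implies $\rho_\infty(x,x')<\varepsilon$. By Lemma \ref{lem:width}, the width on the left is at most $\cub(f(\Map(F,\delta,n)),t)+\eta kd_n$, where $t=t(\varepsilon,\eta)$ and $\eta$ is arbitrary. The same two arguments apply to the convex sets $\pi^{-1}(y)$.
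\end{proof}

\section{Proof of $\mdim_\Sigma(K)\ge\dim_G\cH(\varphi)$}
Let $\varphi$ be a Bernoulli map into $K$, and let $\theta<\dim_G\cH(\varphi)$. By (D3) there is a tuple $f=(f_1,\dots,f_k)$ such that the functions $u_i=f_i\circ\varphi-\Eb(f_i\circ\varphi)$ satisfy $\dim_G\cH[u]>\theta$.

Let $\cW$ be the space of bounded measurable functions on $\Omega$ which have mean zero and depend on finitely many coordinates. If $w\in\cW$ depends on the coordinates in $S$, then each translate of $w$ is orthogonal to all but at most $|S|^2$ translates. Hence
\begin{equation}\label{eq:bessel}
\sum_g\langle\xi\circ g,w\rangle^2\le|S|^2\|w\|^2\|\xi\|^2\qquad(\xi\in L^2(\Omega)).
\end{equation}
In particular $T_u\cW\subset\ell^2_k$. Since $\cW$ is dense among the functions of mean zero, Lemma \ref{lem:coef}(a) shows that $E=\overline{T_u\cW}$ has dimension greater than $\theta$. Let $p$ be the projection onto $E$, and take $p_n$ from Lemma \ref{lem:proj}.

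Fix $\eta>0$. Choose $w_1,\dots,w_k\in\cW$ such that the invariant matrix $A$ with columns $Ae_j=T_uw_j$ satisfies $\|A-p\|_2<\eta$. Put $N=kd_n$. Let $\omega$ be uniformly distributed in $[0,1]^{D_n}$, write $\omega^v=(\omega_{gv})_{g\in G}$, and define a random vector $W\in\Rb^N$ by
$$W_{v,j}=w_j(\omega^v)-\Eb w_j(\omega^v).$$
The set $D_n$ splits into a bounded number of classes, within each of which the vectors $(W_{v,j})_j$ are independent. By the inequalities of H\"older and Hoeffding, there is $a\ge1$, independent of $n$, such that
\begin{equation}\label{eq:subg}
|W|\le a\sqrt N,\qquad\Eb e^{\langle\xi,W\rangle}\le e^{a|\xi|^2}\quad(\xi\in\Rb^N).
\end{equation}
Choose $\beta\in(0,1)$ with $k(4\sqrt{a\beta}+a\beta)\le\eta$, and let $t$ be given by Lemma \ref{lem:thin} for $\beta$.

Now let $F$ and $\delta$ be arbitrary. Put $C_n=f(\Map(F,\delta,n))$, and let $Q_n$ be the projection given by Lemma \ref{lem:thin}. Then
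\begin{equation}\label{eq:corank}
N-\rank Q_n\le\cub(C_n,t)+\eta d_n.
\end{equation}

\subsection*{Claim 1}
$\Eb\sup_{z\in C_n}\langle Q_nz,W\rangle\le\eta d_n$.
\begin{proof}
The set $Q_nC_n$ is covered by at most $e^{\beta N}$ balls of radius $\beta\sqrt N$, with centers $\xi_l$ of norm at most $2\sqrt N$. By \eqref{eq:subg} and Jensen's inequality, $\Eb\max_l\langle\xi_l,W\rangle\le\beta N/s+4asN$ for every $s>0$. The minimum over $s$ is $4\sqrt{a\beta}N$. Passing from the centers to the balls adds at most $a\beta N$.
\end{proof}

\subsection*{Claim 2}
There are random points $x\in K^{D_n}$, which are functions of $\omega$, such that for all large $n$ the probability of $x\notin\Map(F,\delta,n)$ is at most $\eta/(ak)$, and the matrix $M_n=\Eb[f(x)W^T]$ satisfies $\|M_n-p_n\|_2\le2\eta$.
\begin{proof}
Let $\varphi'$ be the conditional barycenter of $\varphi$ given the coordinates in a large finite set $S'\subset G$. By martingale convergence, $\varphi'\to\varphi$ in probability as $S'$ increases to $G$. Let $A'$ be defined like $A$, with $\varphi'$ in place of $\varphi$. This is a finite matrix. By \eqref{eq:bessel} and the equivariance of $\varphi$, we can choose $S'$ such that $\|A'-A\|_2<\eta$ and
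$$\sum_{g\in F}\int_\Omega\rho(\varphi'\circ g,\,g\circ\varphi')<\frac{\delta\eta}{ak}.$$
Put $x_v=\varphi'(\omega^v)$. For all but $o(d_n)$ points $v$, the coordinates involved near $v$ are arranged exactly as in $G$. So the first assertion follows from Markov's inequality. For the same reason all but $o(d_n)$ columns of $M_n$ and $(A')^{(n)}$ agree. All columns have uniformly bounded norms, since each $W_{v,j}$ is independent of all but boundedly many $x_{v'}$. Thus $\|M_n-(A')^{(n)}\|_2\to0$. Since $\|A'-p\|_2<2\eta$, Lemma \ref{lem:proj} gives the second assertion.
\end{proof}

We have $|\langle Q_nz,W\rangle|\le aN$ for every $z\in[-1,1]^N$. So the two claims give, for large $n$,
$$\tr(Q_nM_n)=\Eb\langle Q_nf(x),W\rangle\le\eta d_n+2aN\cdot\frac{\eta}{ak}=3\eta d_n.$$
On the other hand $\|Q_n\|_2\le\sqrt k$, so Claim 2 and \eqref{eq:corank} give
$$\tr(Q_nM_n)\ge\tr(Q_np_n)-2\sqrt k\,\eta d_n\ge\rank p_n-\cub(C_n,t)-(1+2\sqrt k)\eta d_n.$$
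Since $t$ does not depend on $F$ and $\delta$, we obtain $c_K(f,t)\ge\dim_GE-(4+2\sqrt k)\eta$. Letting $\eta\to0$ and using Proposition \ref{prop:cube}, we conclude that $\mdim_\Sigma(K)>\theta$.

\section{Proof of $\mdim_\Sigma(K)\le\max_\varphi\dim_G\cH(\varphi)$}
We begin with the finite-dimensional construction. The constraint $\Psi$ will be needed in Section 5.

\begin{lemma}\label{lem:tilt}
Let $Z$ be a compact convex metrizable set, and let $U:Z\to[-1,1]^N$ and $\Psi:Z\to\Rb^r$ be continuous and affine. Let $m\in\cM(Z)$, $I\subset[N]$ and $b\ge0$, and suppose that the law of $P_IU$ under $m$ has a Lebesgue density bounded by $e^{bN}$. Then there is a continuous map $z:\Rb^N\to Z$ such that $\Psi\circ z$ is constant and the following holds.

For a standard Gaussian vector $\gamma$ in $\Rb^N$ put $M=\Eb[U(z(\gamma))\gamma^T]$. Then for every $\eta>0$ and every projection $Q$ of $\Rb^N$,
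$$\tr(QM)\ge c\,(\rank Q-N+|I|-r-\eta N),$$
where $c>0$ depends only on $b$ and $\eta$.
\end{lemma}
\begin{proof}
Translate $\Psi$ so that it has mean zero, and project it onto the span of the support of its law. We construct $z$ in the closed convex hull of the support of $m$, so this changes nothing. Thus we may assume that $\Psi$ has mean zero and nondegenerate covariance. Put
$$\Lambda(\gamma,\zeta)=\log\int e^{\langle\gamma,U\rangle+\langle\zeta,\Psi\rangle}\,dm.$$
As a function of $\zeta$, this has positive definite Hessian and tends to infinity with $|\zeta|$. It therefore has a unique minimizer $\zeta(\gamma)$, which is smooth in $\gamma$. Let $m_\gamma$ be the probability measure whose density with respect to $m$ is proportional to $e^{\langle\gamma,U\rangle+\langle\zeta(\gamma),\Psi\rangle}$, and let $z(\gamma)$ be its barycenter. Then $\Psi(z(\gamma))=\nabla_\zeta\Lambda=0$. By implicit differentiation, the Jacobian matrix of $U\circ z$ is
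$$J_\gamma=\Cov(U)-\Cov(U,\Psi)\Cov(\Psi)^{-1}\Cov(\Psi,U),$$
with covariances taken under $m_\gamma$. This is a Schur complement. So $0\le J_\gamma\le\Cov(U)$, and $\Cov(U)-J_\gamma$ has rank at most $r$. Gaussian integration by parts gives $M=\Eb J_\gamma$.

By Jensen's inequality $\Lambda(\gamma,\zeta)\ge-\|\gamma\|_1$. Hence the relative entropy of $m_\gamma$ with respect to $m$ is
$$\langle\gamma,U(z(\gamma))\rangle-\Lambda(\gamma,\zeta(\gamma))\le2\|\gamma\|_1.$$
Relative entropy does not increase under the map $P_IU$. By the density bound, the differential entropy of $P_IU$ under $m_\gamma$ is therefore at least $-bN-2\|\gamma\|_1$. It is at most $\frac12\sum_j\log(2\pi e\lambda_j)$, where the $\lambda_j$ are the eigenvalues of $\Cov(P_IU)$, and $\sum_j\lambda_j\le N$.

Let $s_\gamma$ be the number of $\lambda_j$ below a threshold $c\in(0,1)$. Using $\log\lambda\le\lambda$ for the other eigenvalues, we get
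$$\tfrac12s_\gamma\log(1/c)\le(b+2)N+2\|\gamma\|_1.$$
Since $\Eb\|\gamma\|_1\le N$, we have $\Eb s_\gamma\le\eta N$ for $c=e^{-2(b+4)/\eta}$. By eigenvalue interlacing, $J_\gamma$ has at least $|I|-s_\gamma-r$ eigenvalues which are at least $c$. As $J_\gamma\ge0$, this gives
$$\tr(QJ_\gamma)\ge c\,(\rank Q-N+|I|-s_\gamma-r).$$
Now take expectations.
\end{proof}

\begin{proposition}\label{prop:limit}
Fix a tuple $f=(f_1,\dots,f_k)$, $b\ge0$ and $\theta\in\Rb$. Suppose that for infinitely many $n$ we are given a compact convex set $Z_n\subset K^{D_n}$, a measure $m_n\in\cM(Z_n)$, a set $I_n\subset D_n\times[k]$ and a continuous affine map $\Psi_n:Z_n\to\Rb^{r_n}$. Assume that:
\begin{itemize}
\item for all $F$ and $\delta$ we have $Z_n\subset\Map(F,\delta,n)$ for large $n$;
\item the law of $P_{I_n}f$ under $m_n$ has density at most $e^{bkd_n}$;
\item $|I_n|-r_n\ge\theta d_n-o(d_n)$.
\end{itemize}
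Then there is a Bernoulli map $\varphi$ into $K$ with $\dim_G\cH(\varphi)\ge\theta$. Moreover, the following hold for every $\psi\in A(K)$.
\begin{itemize}
\item[(a)] If $d_n^{-1}\sum_v|\psi(x_v)-\psi(x'_v)|\to0$ uniformly over $x,x'\in Z_n$ with $\Psi_n(x)=\Psi_n(x')$, then $\psi\circ\varphi$ is almost everywhere constant.
\item[(b)] If $d_n^{-1}\sum_v|\psi(x_v)|\to0$ uniformly on $Z_n$, then $\psi\circ\varphi=0$ almost everywhere.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:tilt} with $U=f$ to obtain maps $z_n$ and matrices $M_n$. By Bessel's inequality each row of $M_n$ has norm at most $1$, so $\|M_n\|_2\le\sqrt k$.

Let $\gamma$ be standard Gaussian in $\Rb^{D_n\times[k]}$, let $v\in D_n$ be uniform and independent of $\gamma$, and put $\gamma^v=(\gamma_{gv,i})_{g,i}$. The laws of $(z_n(\gamma)_v,\gamma^v)$ form a tight family on $K\times(\Rb^k)^G$. Pass to a subsequence along which they converge to a measure $\lambda$. The first assumption implies that $\lambda$ is invariant. Its second marginal is the standard Gaussian product measure. Let $\varphi$ be its conditional barycenter, and put $u_i=f_i\circ\varphi-\Eb(f_i\circ\varphi)$.

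The first assumption and the uniform integrability of the Gaussian coordinates give
$$\frac1{d_n}\sum_v\Eb\big[f_i(z_n(\gamma)_{gv})\gamma_{v,j}\big]\to\int f_i(gx)\gamma_{e,j}\,d\lambda=\langle u_{g,i},\gamma_{e,j}\rangle.$$
So $M_n$ converges locally to the invariant matrix $A$ with columns $Ae_j=T_u\gamma_{e,j}$. These columns are square-summable by Bessel's inequality. Let $E$ be the closed span of all columns of $A$. By Lemma \ref{lem:coef}(a), $E$ embeds in $\cH(\varphi)$.

Let $q$ be the projection onto $E^\perp$, and take $q_n$ from Lemma \ref{lem:proj}. For every $\eta>0$, Lemma \ref{lem:tilt} gives
$$0=\langle A,q\rangle_2=\lim_n\frac{\tr(q_nM_n)}{d_n}\ge c\,(\dim_GE^\perp-k+\theta-\eta k).$$
Therefore $\dim_GE=k-\dim_GE^\perp\ge\theta$.

Under the hypothesis of (a), let $\chi$ be a bounded continuous function of finitely many Gaussian coordinates, with mean zero. Since $\Psi_n\circ z_n$ is constant,
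$$\int\psi(x)\chi(\gamma)\,d\lambda=\lim_n\frac1{d_n}\sum_v\psi(z_n(0)_v)\,\Eb\chi(\gamma^v)=0.$$
Hence $\psi\circ\varphi$ is constant. Under the hypothesis of (b), we have $\int|\psi(x)|\,d\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $\varphi_1,\varphi_2,\ldots$ be Bernoulli maps into $K$, defined on independent copies of $\Omega$. Then $\varphi=\sum_l2^{-l}\varphi_l$ is a Bernoulli map with $\dim_G\cH(\varphi)\ge\sup_l\dim_G\cH(\varphi_l)$.
\end{lemma}
\begin{proof}
Conditional expectation onto the $l$-th copy maps $\cH(\varphi)$ onto a dense subspace of $\cH(\varphi_l)$. Apply (D1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta<c_K(f,t)$. Choose finite sets $F_l$ increasing to $G$, and then integers $n_1<n_2<\cdots$, such that for $n=n_l$ the set $Z_n=\Map(F_l,1/l,n)$ satisfies $\cub(f(Z_n),t)\ge\theta d_n$. Take a corresponding cube, and let $m_n$ be the image of its uniform measure under a section. Proposition \ref{prop:limit} applies with $b=\log(1/t)$ and $r_n=0$. It gives a Bernoulli map with $\dim_G\cH(\varphi)\ge\theta$.

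By Proposition \ref{prop:cube} and Section 3, we have $\mdim_\Sigma(K)=\sup_\varphi\dim_G\cH(\varphi)$. The supremum is attained by Lemma \ref{lem:mix}.
\end{proof}

\section{Proof of $\mdim(K)=\mdim(L)+\mdim(\pi)$}
Let $\pi:K\to L$ be as in Theorem \ref{thm:add}. Call a Bernoulli map $\varphi$ into $K$ \textbf{vertical} if $\pi\circ\varphi$ is almost everywhere equal to a constant $y$. In this case $y$ is the image of the barycenter of the law of $\varphi$, which is a fixed point. Also, $\cH(\varphi)$ is the same whether it is formed with $A(K)$ or with $A(\pi^{-1}(y))$. The mixture in Lemma \ref{lem:mix} of vertical maps is vertical. Hence Theorem \ref{thm:main} gives
\begin{equation}\label{eq:vertical}
\max_y\mdim_\Sigma(\pi^{-1}(y))=\max_{\varphi\text{ vertical}}\dim_G\cH(\varphi),
\end{equation}
and both maxima exist.

\begin{proof}[Proof of Theorem \ref{thm:add}(i)]
We may assume that $\kappa=\mdim_\Sigma(L)$ is finite. Let $\theta<c_K(f,t)$. For $l\ge2$ put $\psi^l=(f_1^L,\dots,f_l^L)$, and let $t_l$ be given by Lemma \ref{lem:thin} for $\eta=l^{-2}$. We have $c_L(\psi^l,t_l)\le\kappa$. Moreover, $\pi$ maps sufficiently good approximately equivariant maps for $K$ to arbitrarily good ones for $L$. So we can choose $F_l$ increasing to $G$, $\delta_l\to0$ and $n_l$ increasing, such that for $n=n_l$ the set $Z'=\Map(F_l,\delta_l,n)\subset K^{D_n}$ satisfies
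$$\cub(f(Z'),t)\ge\theta d_n,\qquad\cub(\psi^l(\pi Z'),t_l)\le(\kappa+1/l)d_n.$$
Let $m$ be the image of the uniform measure under a section over a cube which witnesses the first inequality. Let $I_n$ be the set of coordinates of this cube.

Apply Lemma \ref{lem:thin} to $\psi^l(\pi Z')\subset[-1,1]^{ld_n}$. We obtain a projection $Q$ of corank $r_n\le(\kappa+2/l)d_n$ such that $Q\psi^l(\pi Z')$ is covered by at most $e^{d_n}$ closed balls of radius $\sqrt{d_n}/l$. The preimage $Z_n\subset Z'$ of one of these balls has $m(Z_n)\ge e^{-d_n}$, and it is compact and convex. Let $m_n$ be the normalized restriction of $m$ to $Z_n$, and put $\Psi_n(x)=(1-Q)\psi^l(\pi x)$.

The hypotheses of Proposition \ref{prop:limit} hold with $b=1+\log(1/t)$, and with $\theta-\kappa$ in place of $\theta$. If $x,x'\in Z_n$ and $\Psi_n(x)=\Psi_n(x')$, then
$$|\psi^l(\pi x)-\psi^l(\pi x')|\le2\sqrt{d_n}/l.$$
So part (a) of the proposition applies to every $f_i^L\circ\pi$. We obtain a vertical map with $\dim_G\cH(\varphi)\ge\theta-\kappa$. Now use \eqref{eq:vertical} and Proposition \ref{prop:cube}.
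\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}(ii)]
By definition $\mdim(\pi^{-1}(y))\le\mdim(\pi)$ for every fixed point $y$. Conversely, let $\theta<\mdim(\pi)$. Take $D_n=F_n$, and let $\sigma_n(g)$ be a permutation which agrees with left multiplication by $g$ on $F_n\cap g^{-1}F_n$. This is a sofic approximation. By Proposition \ref{prop:cube} there are $f$, $t$ and points $y_n\in L$ such that the sets
$$Z_n=\{(vx)_{v\in F_n}:x\in\pi^{-1}(y_n)\}$$
satisfy $\cub(f(Z_n),t)\ge\theta d_n$ for infinitely many $n$. Define $m_n$ by a section as before, and take $r_n=0$. Since $\pi$ is coordinatewise constant on $Z_n$, Proposition \ref{prop:limit}(a) gives a vertical map with $\dim_G\cH(\varphi)\ge\theta$. By \eqref{eq:vertical}, this proves the first assertion. Together with (i), it gives $\mdim(K)\le\mdim(L)+\mdim(\pi)$.

For the reverse inequality, take a Bernoulli map $\varphi_L$ into $L$ with $\dim_G\cH(\varphi_L)=\mdim(L)$, and lift it to a Bernoulli map $\varphi_1$ into $K$. Take a vertical map $\varphi_2$ with $\dim_G\cH(\varphi_2)=\mdim(\pi)$. On $\Omega\times\Omega$ put
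$$\varphi(\omega,\omega')=\tfrac12\varphi_1(\omega)+\tfrac12\varphi_2(\omega').$$
The functions in $A(L)\circ\pi$ generate the subspace $\cH(\varphi_L)$ of $\cH(\varphi)$, which consists of functions of $\omega$ alone. Conditional expectation onto $\omega'$ annihilates this subspace and maps $\cH(\varphi)$ onto a dense subspace of $\cH(\varphi_2)$. By (D1) and (D2), $\dim_G\cH(\varphi)\ge\mdim(L)+\mdim(\pi)$. Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Proof of the formula for $\mdim(\pi_V)$}
In this section $G$ is amenable. Let $\cA$ be the pull-back to $X$ of the Borel $\sigma$-algebra of $Y$. For a finite partition $\beta$ and a finite set $F\subset G$, put $\beta^F=\bigvee_{g\in F}g^{-1}\beta$. Given an invariant measure $\mu$, the \textbf{relative Pinsker algebra} $\Pi_\mu$ is the invariant $\sigma$-algebra whose finite partitions are exactly the $\beta$ with
$$H_\mu(\beta^{F_n}\,|\,\cA)=o(|F_n|);$$
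see \cite{GTW00}. Denote by $\cH_\mu$ the Hilbert space which appears in Theorem \ref{thm:pinsker}. By Theorem \ref{thm:add}(ii) and \eqref{eq:vertical}, $\mdim(\pi_V)$ is the maximum of $\dim_G\cH(\varphi)$ over the vertical Bernoulli maps into $\cM_V(X)$. So the theorem follows from the next two propositions. The independence step in the first is a case of the relative disjointness theorem of \cite{GTW00}; we include the short argument.

\begin{proposition}
For every vertical Bernoulli map $\varphi$ into $\cM_V(X)$ there is an invariant measure $\mu$ with $\dim_G\cH(\varphi)\le\dim_G\cH_\mu$.
\end{proposition}
\begin{proof}
Lift $\varphi$ to a Bernoulli map $\omega\mapsto m_\omega$ into $\cM(X)$. The measure $\lambda=\int m_\omega\times\delta_\omega\,d\omega$ on $X\times\Omega$ is invariant. Let $\mu$ be its first marginal. Since $\widetilde\pi m_\omega$ is constant, $\omega$ is independent of $\cA$.

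We show that $\omega$ is also independent of $\Pi_\mu$. Let $\alpha$ be a finite partition of $\Omega$ which depends on a nonempty finite set $S$ of coordinates, and let $\beta$ be a finite $\Pi_\mu$-measurable partition. Choose $T\subset F_n$ with $|T|\ge|F_n|/|S|^2$ such that the sets $Sg$, $g\in T$, are disjoint. The partitions $g^{-1}\alpha$, $g\in T$, are mutually independent and jointly independent of $\cA$. Mutual information $I(\cdot\,;\cdot)$ is superadditive over independent variables, so
$$|T|\,I(\alpha;\beta)\le I(\alpha^T;\beta^{F_n}\vee\cA)=I(\alpha^T;\beta^{F_n}\,|\,\cA)\le H_\mu(\beta^{F_n}\,|\,\cA)=o(|F_n|).$$
Hence $I(\alpha;\beta)=0$, as required.

It follows that conditional expectation onto $\omega$ sends $f-\Eb_\mu(f|\Pi_\mu)$ to $m_\omega(f)-\mu(f)$. These functions, for $f\in V$, are dense in $\cH(\varphi)$. Indeed, $V$ and $C(Y)$ span a dense subspace of $A(\cM_V(X))$, and the functions coming from $C(Y)$ are constant along $\varphi$. Apply (D1).
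\end{proof}

\begin{proposition}
For every invariant measure $\mu$ we have $\dim_G\cH_\mu\le\mdim(\pi_V)$.
\end{proposition}
\begin{proof}
Fix $f_1,\dots,f_k\in V$ of norm at most $1$, and put $u_i=f_i-\Eb_\mu(f_i|\Pi_\mu)$. By (D3) it suffices to prove that $\dim_G\cH[u]\le\mdim(\pi_V)$.

Let $x$ have law $\mu$. Let $B_{g,i}$, for $(g,i)\in G\times[k]$, be standard Brownian motions which are independent of each other and of $x$. The group acts on $(x,B)$ diagonally. Consider the observations
$$Z_{g,i}(t)=tf_i(gx)+B_{g,i}(t),\qquad0\le t\le1.$$
Let $\cF_t$ be the completed $\sigma$-algebra generated by $\cA$ and all observations up to time $t$. It is invariant. Put $u^t_i=f_i-\Eb(f_i|\cF_t)$.

\subsection*{Claim 1}
$\dim_G\cH[u^t]\le\mdim(\pi_V)$ for every $t\in(0,1]$.

\smallskip
The innovation processes
$$W_{g,i}(t)=Z_{g,i}(t)-\int_0^t\Eb(f_i\circ g\,|\,\cF_s)\,ds=B_{g,i}(t)+\int_0^tu^s_{g,i}\,ds$$
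are continuous $(\cF_t)$-martingales. This is because the first expression is adapted, while the increments of the second after time $t$ have zero conditional expectation given $\cF_t$. Their quadratic covariations are those of $B$. By L\'evy's characterization they are independent Brownian motions, jointly independent of $\cF_0\supset\cA$.

Thus $\gamma=W(1)$ is a Gaussian Bernoulli process, invariantly coupled with $x$ and independent of $\cA$. The conditional law of $x$ given $\gamma$ therefore defines a vertical Bernoulli map $\varphi$ into $\cM_V(X)$. Since $B$ is independent of $x$,
$$A_{(g,i),(h,j)}:=\Eb[f_i(gx)\gamma_{h,j}]=\int_0^1\langle u^s_{g,i},u^s_{h,j}\rangle\,ds.$$
So $A$ is symmetric and invariant. Its columns are square-summable by Bessel's inequality, and by Lemma \ref{lem:coef}(a) their closed span embeds in $\cH(\varphi)$. For finitely supported $b$, the norm $\|\sum b_{g,i}u^s_{g,i}\|$ is nonincreasing in $s$. Hence
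$$\langle Ab,b\rangle\ge t\,\Big\|\sum b_{g,i}u^t_{g,i}\Big\|^2.$$
Lemma \ref{lem:coef}(b) now gives $\dim_G\cH[u^t]\le\dim_G\cH(\varphi)\le\mdim(\pi_V)$.

\subsection*{Claim 2}
The $\sigma$-algebra $\cF_{0+}=\bigcap_{t>0}\cF_t$ is contained in $\Pi_\mu$ modulo null sets.

\smallskip
The $\sigma$-algebra $\cF_t$ is contained in the one generated by $x$ and $B|_{[0,t]}$. By independence and Blumenthal's zero-one law, every event in $\cF_{0+}$ is therefore a function of $x$. Let $\beta$ be a finite $\cF_{0+}$-measurable partition, and fix $t,\eta>0$. Write $\cZ_S$ for the $\sigma$-algebra of the observations at the sites $g\in S$ up to time $t$. There is a finite set $S\ni e$ with $H(\beta\,|\,\cA\vee\cZ_S)<\eta$.

Given $x$, the law of $Z_{g,i}|_{[0,t]}$ has relative entropy $tf_i(gx)^2/2\le t/2$ with respect to Wiener measure, and these processes are conditionally independent. Hence $I(x;\cZ_{SF_n}\,|\,\cA)\le kt|SF_n|/2$, and
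$$H(\beta^{F_n}\,|\,\cA)\le H(\beta^{F_n}\,|\,\cA\vee\cZ_{SF_n})+I(x;\cZ_{SF_n}\,|\,\cA)\le\eta|F_n|+kt|SF_n|/2.$$
Since $|SF_n|/|F_n|\to1$ and $t,\eta$ are arbitrary, the claim follows.

\medskip
Put $u_i^+=f_i-\Eb(f_i|\cF_{0+})$. As $t$ decreases to $0$, the projections $1-\Eb(\cdot|\cF_t)$ increase to $1-\Eb(\cdot|\cF_{0+})$, and they map $u^+$ to $u^t$. By Claim 1 and (D3), $\dim_G\cH[u^+]\le\mdim(\pi_V)$. By Claim 2, the projection $1-\Eb(\cdot|\Pi_\mu)$ maps $u^+$ to $u$. So (D1) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:hull}
Let $X$ be a $\Zb$-subshift over a finite alphabet contained in $\Rb$. The closed convex hull of $X$ in $\Rb^\Zb$ has mean dimension $1$ if $X$ has positive entropy, and mean dimension $0$ otherwise.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:pinsker} with $Y$ a point and $V$ the span of the coordinate functions. Then $\cH_\mu=\cH[u]$ for the single function $u=x_0-\Eb_\mu(x_0|\Pi_\mu)$. So $\dim_\Zb\cH_\mu\le1$, and $\cH_\mu=0$ if $\mu$ has zero entropy.

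If $X$ has positive entropy, choose $\mu$ of positive entropy. Then $w=x_0-\Eb_\mu(x_0\,|\,x_n,\,n<0)$ is nonzero and has orthogonal translates. The Pinsker algebra is contained in the $\sigma$-algebra of the past \cite{RS61}. Hence $T_uw\in\ell^2(\Zb)$ vanishes at negative times and equals $\|w\|^2$ at time $0$. Its Fourier transform is a nonzero element of the Hardy space, so it is nonzero almost everywhere. Thus the translates of $T_uw$ span a dense subspace of $\ell^2(\Zb)$, and $\dim_\Zb\cH_\mu=1$ by Lemma \ref{lem:coef}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:appl}}
\subsection{Metric mean dimension}
Let $\sharp(Z,\varepsilon)$ be the largest cardinality of a subset of $Z$ whose points have mutual $\rho_\infty$-distances greater than $\varepsilon$. Put
$$h_\varepsilon=\inf_{F,\delta}\limsup_{n\to\infty}\frac{\log\sharp(\Map(F,\delta,n),\varepsilon)}{d_n}.$$
The upper and lower sofic metric mean dimensions are the upper and lower limits of $h_\varepsilon/\log(1/\varepsilon)$ as $\varepsilon\to0$. We show that both equal $\mdim_\Sigma(K)$ for the metric \eqref{eq:metric}.

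For small $\varepsilon$, let $k$ be the number of indices $i$ with $2e^{-i^2}>\varepsilon$, and put $f=(f_1^K,\dots,f_k^K)$. If $\rho_\infty(x,x')>\varepsilon$, then the cubes $f(x)+[0,\varepsilon]^{kd_n}$ and $f(x')+[0,\varepsilon]^{kd_n}$ are disjoint. By Lemma \ref{lem:vol} and Proposition \ref{prop:cube},
$$h_\varepsilon\le k\log4+c_K(f,\varepsilon)\log(2/\varepsilon)\le k\log4+\mdim_\Sigma(K)\log(2/\varepsilon).$$
Since $k=O(\sqrt{\log(1/\varepsilon)})$, this is the required upper bound.

Conversely, fix $f=(f_1^K,\dots,f_k^K)$ and $t$. In a cube of side $t$, take a grid of mesh $2e^{k^2}\varepsilon$ and lift it by a section. The lifted points are separated at scale $\varepsilon$. Hence, for small $\varepsilon$,
$$h_\varepsilon\ge c_K(f,t)\log\frac{t}{2e^{k^2}\varepsilon}.$$
Proposition \ref{prop:cube} gives the lower bound.

For amenable $G$, the same proof applies to the convex sets $\{(gx)_{g\in F_n}:x\in K\}$, using the second formula of Proposition \ref{prop:cube} for the map to a point. This proves (i).

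\subsection{Linear subshifts}
Let $S$ and $K$ be as in (ii). The subspace $E=S\cap\ell^2_k$ is closed in $\ell^2_k$. Let $p$ be its projection, and put $f_i(x)=x_{e,i}$.

Let $\varphi$ be a Bernoulli map into $K$, and put $u_i=f_i\circ\varphi-\Eb(f_i\circ\varphi)$. Then $\cH(\varphi)=\cH[u]$. For $w$ in the space $\cW$ of Section 3, the vector $T_uw=\Eb[w\varphi]$ is square-summable. It belongs to $S$ because $S$ is weak$^\ast$-closed. By Lemma \ref{lem:coef}(a), $\cH(\varphi)$ embeds in $E$. So Theorem \ref{thm:main} gives $\mdim_\Sigma(K)\le\dim_GE$.

For the converse, choose $b_1,b_2,\ldots$ in the unit ball of $\ell^1(G\times[k])$ whose common annihilator is $S$. Then $pb_l=0$ for every $l$. Take $p_n$ from Lemma \ref{lem:proj}, and put $N=kd_n$. For $\xi\in\Rb^N$ write $\xi^v=(\xi_{gv,i})_{g,i}$. For $b\in\ell^1$ define
$$L_{b,n}:\Rb^N\to\Rb^{D_n},\qquad L_{b,n}\xi=(\langle b,\xi^v\rangle)_v.$$
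This operator has norm at most $\|b\|_1$. We have
$$\frac1{d_n}\tr(p_nL_{b,n}^TL_{b,n}p_n)\to\|pb\|^2.$$
For finitely supported $b$ this follows from Lemma \ref{lem:proj}, and for general $b$ by approximation in $\ell^1$. Therefore the positive operator
$$\Delta_n=\sum_l2^{-l}p_nL_{b_l,n}^TL_{b_l,n}p_n$$
has trace $\varepsilon_nd_n$, where $\varepsilon_n\to0$. Let $E_n$ be the subspace of the range of $p_n$ spanned by the eigenvectors of $\Delta_n$ with eigenvalues at most $\sqrt{\varepsilon_n}$. Then $\dim E_n/d_n\to\dim_GE$, and for every $l$ the norm of $L_{b_l,n}$ on $E_n$ tends to $0$.

We apply Proposition \ref{prop:limit} to the full shift $[-1,1]^{G\times[k]}$, with $r_n=0$ and
$$Z_n=\{(\xi^v)_{v\in D_n}:\xi\in E_n\cap[-1,1]^N\}.$$
Let $m_n$ be the image of the uniform measure on $E_n\cap[-1,1]^N$. By Vaaler's theorem \cite{Vaa79}, this section of the cube has volume at least $2^{\dim E_n}\ge1$. By the Cauchy--Binet formula there is $I_n$ with $|I_n|=\dim E_n$ such that $P_{I_n}$ has Jacobian at least $2^{-N/2}$ on $E_n$. So the density hypothesis holds with $b=1$.

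We obtain a Bernoulli map with $\dim_G\cH(\varphi)\ge\dim_GE$. Part (b) of the proposition gives $\langle b_l,\varphi\rangle=0$ for every $l$, so $\varphi$ takes its values in $K$. By Theorem \ref{thm:main}, $\mdim_\Sigma(K)\ge\dim_GE$. This proves (ii).

\begin{thebibliography}{9999999}

\bibitem[Bar26]{Bar26}
T. Barak. An entropy bound for mean dimension of open covers. arXiv:2610.08625 (2026).

\bibitem[BS75]{BS75}
W. Bauer, K. Sigmund. Topological dynamics of transformations induced on the space of probability measures. Monatsh. Math. 79(1975) 81--92.

\bibitem[BS25]{BS25}
D. Burguet, R. Shi. Topological mean dimension of induced systems. Trans. Amer. Math. Soc. 378(2025) 3085--3103.

\bibitem[DG02]{DG02}
A. H. Dooley, V. Ya. Golodets. The spectrum of completely positive entropy actions of countable amenable groups. J. Funct. Anal. 196(2002) 1--18.

\bibitem[Eld13]{Eld13}
R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. Geom. Funct. Anal. 23(2013) 532--569.

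\bibitem[ES05]{ES05}
G. Elek, E. Szab\'o. Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property. Math. Ann. 332(2005) 421--441.

\bibitem[FKK72]{FKK72}
M. Fujisaki, G. Kallianpur, H. Kunita. Stochastic differential equations for the non linear filtering problem. Osaka J. Math. 9(1972) 19--40.

\bibitem[GK19]{GK19}
B. C. Geiger, T. Koch. On the information dimension of stochastic processes. IEEE Trans. Inform. Theory 65(2019) 6496--6518.

\bibitem[GTW00]{GTW00}
E. Glasner, J.-P. Thouvenot, B. Weiss. Entropy theory without a past. Ergodic Theory Dynam. Systems 20(2000) 1355--1370.

\bibitem[GW95]{GW95}
E. Glasner, B. Weiss. Quasi-factors of zero entropy systems. J. Amer. Math. Soc. 8(1995) 665--686.

\bibitem[Gou10]{Gou10}
A. Gournay. A dynamical approach to von Neumann dimension. Discrete Contin. Dyn. Syst. 26(2010) 967--987.

\bibitem[Gro99]{Gro99}
M. Gromov. Topological invariants of dynamical systems and spaces of holomorphic maps: I. Math. Phys. Anal. Geom. 2(1999) 323--415.

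\bibitem[Hay14]{Hay14}
B. Hayes. An $l^p$-version of von Neumann dimension for Banach space representations of sofic groups. J. Funct. Anal. 266(2014) 989--1040.

\bibitem[Hay17]{Hay17}
B. Hayes. Metric mean dimension for algebraic actions of sofic groups. Trans. Amer. Math. Soc. 369(2017) 6853--6897.

\bibitem[HOST26]{HOST26}
Q. Huo, K. Ouyang, R. Shi, M. Tsukamoto. Waist inequality and a Hurewicz-type theorem for mean dimension. arXiv:2611.22390 (2026).

\bibitem[KL05]{KL05}
D. Kerr, H. Li. Dynamical entropy in Banach spaces. Invent. Math. 162(2005) 649--686.

\bibitem[Kla06]{Kla06}
B. Klartag. On convex perturbations with a bounded isotropic constant. Geom. Funct. Anal. 16(2006) 1274--1290.

\bibitem[Li13]{Li13}
H. Li. Sofic mean dimension. Adv. Math. 244(2013) 570--604.

\bibitem[LL18]{LL18}
H. Li, B. Liang. Mean dimension, mean rank, and von Neumann--L\"uck rank. J. Reine Angew. Math. 739(2018) 207--240.

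\bibitem[LL25]{LL25}
H. Li, K. Liu. Local entropy theory, combinatorics, and local theory of Banach spaces. arXiv:2507.03338 (2025).

\bibitem[LL26]{LL26}
X. Li, Z. Liu. A hard-core subshift whose sofic mean dimension depends on the sofic approximation. arXiv:2607.21398 (2026).

\bibitem[LT19]{LT19}
E. Lindenstrauss, M. Tsukamoto. Double variational principle for mean dimension. Geom. Funct. Anal. 29(2019) 1048--1109.

\bibitem[LW00]{LW00}
E. Lindenstrauss, B. Weiss. Mean topological dimension. Israel J. Math. 115(2000) 1--24.

\bibitem[LQ25]{LQ25}
K. Liu, Y. Qiao. Relative topological entropy and relative mean dimension of induced factors. arXiv preprint (November 2025).

\bibitem[L\"uc02]{Luc02}
W. L\"uck. $L^2$-invariants: theory and applications to geometry and $K$-theory. Springer, Berlin (2002).

\bibitem[MvN36]{MvN36}
F. J. Murray, J. von Neumann. On rings of operators. Ann. of Math. 37(1936) 116--229.

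\bibitem[NSZ22]{NSZ22}
D. Nam, A. Sly, L. Zhang. Ising model on trees and factors of IID. Comm. Math. Phys. 389(2022) 1009--1046.

\bibitem[Pis89]{Pis89}
G. Pisier. The volume of convex bodies and Banach space geometry. Cambridge University Press (1989).

\bibitem[RS57]{RS57}
C. A. Rogers, G. C. Shephard. The difference body of a convex body. Arch. Math. 8(1957) 220--233.

\bibitem[RS61]{RS61}
V. A. Rokhlin, Ya. G. Sinai. Construction and properties of invariant measurable partitions. Dokl. Akad. Nauk SSSR 141(1961) 1038--1041.

\bibitem[RV06]{RV06}
M. Rudelson, R. Vershynin. Combinatorics of random processes and sections of convex bodies. Ann. of Math. 164(2006) 603--648.

\bibitem[SZ25]{SZ25}
R. Shi, G. Zhang. Mean topological dimension of induced amenable group actions. J. Differential Equations 427(2025) 827--842.

\bibitem[Tsu25]{Tsu25}
M. Tsukamoto. On an analogue of the Hurewicz theorem for mean dimension. Israel J. Math. (2025), doi:10.1007/s11856-025-2757-7.

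\bibitem[Vaa79]{Vaa79}
J. D. Vaaler. A geometric inequality with applications to linear forms. Pacific J. Math. 83(1979) 543--553.

\end{thebibliography}
\end{document}
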